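\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ZK}{\mathcal{Z}_{K,I}}
\newcommand{\WK}{\mathcal{W}_{K,I}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title[Pole-like behaviour of modified zeta functions]{Pole-like behaviour of modified zeta functions by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30B50 (primary), 11M45, 42C15, 47G10 (secondary)}

\begin{document}

\begin{abstract}
The real part of the function $\sum_{n\in K}n^{-s}$, where $K\subset\N$, serves as the kernel of an integral operator on $L^2(I)$ for each bounded symmetric interval $I$. J.-F.~Olsen determined when these operators are bounded below, and when they are compact perturbations of a multiple of the identity. We give short, self-contained proofs of both characterisations. The lower bound, originally obtained from Panejah's theorem, semi-Fredholm theory and the distribution of zeros of entire functions, is deduced from Lagrange interpolation and comes with an explicit constant.
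\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a set of positive integers, and let $\pi_K(x)$ be the number of its elements not exceeding $x$. The modified zeta function of $K$ is
\[
  \zeta_K(s)=\sum_{n\in K}\frac1{n^s},\qquad s=\sigma+\im t,\quad \sigma>1.
\]
Our aim is to simplify the proof of the main result of J.-F.~Olsen's paper \cite{Ols10}, which identifies the sets $K$ for which $\zeta_K$ behaves as though it had a pole at $s=1$.

As $\zeta_K$ need not continue across the line $\sigma=1$, Olsen measures this behaviour through the operators
\begin{equation}\label{def}
  \ZK g(t)=\lim_{\varepsilon\to0^+}\frac{\chi_I(t)}{\pi}
  \int_I g(\tau)\Re\zeta_K\big(1+\varepsilon+\im(t-\tau)\big)\dif\tau .
\end{equation}
Here and throughout, $I=(-T,T)$ with $0<T<\infty$, and $g$ belongs to $L^2(I)$, regarded as a subspace of $L^2(\R)$. If $\zeta_K(s)$ is replaced by the pole $1/(s-1)$, the kernel becomes the Poisson kernel and the limit is $g$. The question is therefore how closely $\ZK$ resembles the identity.

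The answer consists of theorems 1 to 3 of \cite{Ols10}, and we prove all three under the same numbers. Theorem \ref{formula} says that, up to a compact operator, $\ZK$ is the compression $\WK$ to $L^2(I)$ of a Fourier projection. Theorem \ref{lower} says that each of these two operators is bounded below precisely when
\[
  \liminf_{x\to\infty}\frac{\pi_K(x)-\pi_K(\delta x)}{x}>0
\]
for some $\delta\in(0,1)$. Theorem \ref{identity} says that $\ZK-A\,\mathrm{Id}$ is compact for every $I$ precisely when $K$ has asymptotic density $A$.

The deepest step is the lower bound. In \cite{Ols10} it is obtained for $\WK$ from a theorem of B.~Panejah \cite{Pan66}, the $L^2$ case of what is now called the Logvinenko--Sereda theorem. It is then carried over to $\ZK$ by a stability theorem for semi-Fredholm operators, as in the work of Olsen and E.~Saksman \cite{OS12} on $K=\N$. This requires $\ZK$ to be injective, which is proved by counting zeros of functions in the Cartwright class. We use none of these three results. Instead, we distribute the elements of $K\cap[q^k,q^{k+1})$ among $q^k$ sets of interpolation nodes and average the resulting estimates. On the logarithmic scale each set has on the order of $q$ nodes in an interval of length only $\log q$, so the interpolation error is negligible for large $q$. This one computation bounds both operators from below. It also covers the block $k=0$, so no compact error term is left to remove.

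Several earlier works are close to ours. Sampling theory offers another road to the lower bound, through J.~Ortega-Cerd\`a's description of sampling measures \cite{OC98} and Beurling's density theorem. Olsen applies that theory to general weights in \cite{Ols11}. The device of combining a local polynomial estimate with Bernstein's inequality is well known. B.~Adcock, M.~Gataric and A.~C.~Hansen \cite{AGH17} use it with Lagrange interpolation for bunched samples, and F.~Marbach \cite[Appendix A.5]{Mar26} uses it with a Remez inequality to simplify O.~Kovrijkine's proof \cite{Kov01} of the Logvinenko--Sereda theorem. See also \cite{NSV04} for Lagrange interpolation in Remez-type estimates. Our contribution here is the choice of nodes and the averaging, which apply the device directly to $\ZK$.

For the necessity of the density conditions we test the operators on modulated functions, as is done in \cite{Ols10} and in Olsen's later variant of Theorem \ref{identity} for the kernel $\zeta_K(s)/s$ \cite{Ols20}. Both papers finish with a tauberian argument by contradiction, based on the slow variation of the counting function. We replace that argument by a single test function which returns $\pi_K(x)/x$.

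Sections \ref{sec formula}, \ref{sec lower} and \ref{sec identity} treat theorems \ref{formula}, \ref{lower} and \ref{identity} in turn. Section \ref{sec remarks} contains two remarks on the role of the interval.

\section{A Riemann-type formula for $\ZK$}\label{sec formula}

We use the unitary Fourier transform
\[
  \F g(\xi)=\hat g(\xi)=\frac1{\sqrt{2\pi}}\int_\R g(t)\e^{-\im\xi t}\dif t,
\]
and $\norm{\cdot}$ denotes the norm of $L^2(\R)$. For $g\in L^2(I)$, the function $\hat g$ is smooth, bounded and vanishes at infinity, and Plancherel's theorem gives Bernstein's inequality
\begin{equation}\label{bernstein}
  \norm{\hat g^{(N)}}=\norm{t^Ng}\le T^N\norm g .
\end{equation}
Put
\[
  L_+=\bigcup_{n\in K}\big[\log n,\log(n+1)\big),\qquad L=L_+\cup(-L_+),
\]
and let $\WK$ be the operator $\chi_I\F^{-1}\chi_L\F$ on $L^2(I)$.

\begin{theorem}\label{formula}
For all $K$ and $I$, the limit \eqref{def} exists in norm for each $g\in L^2(I)$, and $\ZK-\WK$ is a compact operator.
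\end{theorem}

\begin{proof}
As in the textbook continuation of the Riemann zeta function, we compare the series with an integral. For $\sigma>1$,
\[
  \zeta_K(s)=\int_{L_+}\e^{-(s-1)\xi}\dif\xi+\phi(s),\qquad
  \phi(s)=\sum_{n\in K}\int_n^{n+1}(n^{-s}-x^{-s})\dif x .
\]
For $\sigma\ge1$ the terms of the last series are at most $|s|/n^2$ in modulus, so $\phi$ is continuous on this closed half-plane. Taking real parts, we get
\[
  \frac1\pi\Re\zeta_K(1+\varepsilon+\im t)
  =\frac1{2\pi}\int_L\e^{-\varepsilon|\xi|}\e^{\im t\xi}\dif\xi
  +\frac1\pi\Re\phi(1+\varepsilon+\im t).
\]
In \eqref{def}, the first term contributes $\chi_I\F^{-1}(\e^{-\varepsilon|\xi|}\chi_L\hat g)$, which tends to $\WK g$ in norm. The kernels coming from the second term converge uniformly on $I\times I$ to $\pi^{-1}\Re\phi(1+\im(t-\tau))$. This kernel is bounded, so it defines a Hilbert--Schmidt operator.
\end{proof}

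The remaining proofs rest on three formulas. For the first, let $g\in L^2(I)$ and $0\le\theta\le1$, and write
\[
  H_g(\xi)=|\hat g(\xi)|^2+|\hat g(-\xi)|^2,\qquad
  S_\theta(g)=\sum_{n\in K}\frac{H_g(\log(n+\theta))}{n+\theta}.
\]
Before the limit is taken, the operator in \eqref{def} has the quadratic form $\sum_{n\in K}n^{-1-\varepsilon}H_g(\log n)$, by termwise integration. Monotone convergence and the substitution $\xi=\log(n+\theta)$ give, respectively,
\begin{equation}\label{forms}
  \inner{\ZK g}{g}=S_0(g),\qquad
  \inner{\WK g}{g}=\int_L|\hat g|^2\dif\xi=\int_0^1S_\theta(g)\dif\theta .
\end{equation}

Next, let $g_y(t)=\e^{\im yt}g(t)$, so that $\hat g_y(\xi)=\hat g(\xi-y)$. By the Riemann--Lebesgue lemma, $g_y\to0$ weakly as $y\to\infty$. Hence Theorem \ref{formula} yields
\begin{equation}\label{modulation}
  \int_{L-y}|\hat g|^2\dif\xi=\inner{\WK g_y}{g_y}=\inner{\ZK g_y}{g_y}+o(1).
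\end{equation}

Lastly, $\e^\xi$ has integral $1$ over each interval $[\log n,\log(n+1))$, and also over $(-\infty,0)$. Its integral over $L\cap(-\infty,y)$ therefore differs from $\pi_K(\e^y)$ by at most $1$. After a translation, this reads
\begin{equation}\label{counting}
  \int_{(L-y)\cap(-\infty,0)}\e^{\xi}\dif\xi=\frac{\pi_K(\e^y)}{\e^y}+O(\e^{-y}).
\end{equation}

\section{The sets $K$ for which $\ZK$ is bounded below}\label{sec lower}

To the three conditions of \cite{Ols10} we add a fourth, which is more convenient to work with.

\begin{theorem}\label{lower}
For any $K\subset\N$ and any $I=(-T,T)$, these statements are equivalent:
\begin{enumerate}
\item[(a)] $\ZK$ is bounded below on $L^2(I)$;
\item[(b)] $\WK$ is bounded below on $L^2(I)$;
\item[(c)] $\liminf_{x\to\infty}(\pi_K(x)-\pi_K(\delta x))/x>0$ for some $\delta\in(0,1)$;
\item[(d)] $\liminf_{x\to\infty}\pi_K(x)/x>0$.
\end{enumerate}
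\end{theorem}

Both operators are bounded by Theorem \ref{formula} and positive by \eqref{forms}. Any such operator $P$ satisfies $\norm{Pg}^2\le\norm P\inner{Pg}{g}$, so it is bounded below exactly when $\inner{Pg}{g}\ge c\norm g^2$ for some $c>0$ and all $g$. Since $2\pi S_0(g)$ is the sum of $|\inner{g}{n^{-1/2\pm\im t}}|^2$ over $n\in K$ and both signs, the theorem has the following frame version, as in \cite{Ols10}.

\begin{corollary}
The functions $n^{-1/2\pm\im t}$, $n\in K$, are a frame for $L^2(I)$ if and only if $K$ has positive lower density.
\end{corollary}

Our only tool is a standard error estimate for polynomial interpolation.

\begin{lemma}\label{lagrange}
Let $J$ be a compact interval of length $R$, and let $\xi_1,\dots,\xi_N\in J$, where $N\ge2$, have mutual distances at least $\eta>0$. Then every $f\in C^N(J)$ satisfies
\[
  \int_J|f|^2\dif\xi\le C\sum_{j=1}^N|f(\xi_j)|^2
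  +2\Big(\frac{R^N}{(N-1)!}\Big)^2\int_J|f^{(N)}|^2\dif\xi,
\]
with $C=2NR(R/\eta)^{2N-2}$.
\end{lemma}

\begin{proof}
Treating real and imaginary parts separately, we may take $f$ real. Let $p$ be the polynomial of degree less than $N$ which agrees with $f$ at the nodes $\xi_j$. By Lagrange's formula and the Cauchy--Schwarz inequality,
\[
  |p|^2\le N(R/\eta)^{2N-2}\sum_{j=1}^N|f(\xi_j)|^2\quad\text{on }J.
\]
The function $h=f-p$ has $N$ zeros, so $h^{(N-1)}$ vanishes somewhere in $J$ by Rolle's theorem. Since $h^{(N)}=f^{(N)}$, it follows that $|h^{(N-1)}|\le R^{1/2}\norm{f^{(N)}}_{L^2(J)}$ on $J$. The classical remainder formula for interpolation of $h$ at its zeros $\xi_1,\dots,\xi_{N-1}$ gives, for each $\xi\in J$, a point $\xi^*\in J$ with
\[
  |h(\xi)|=\frac{|h^{(N-1)}(\xi^*)|}{(N-1)!}\prod_{j=1}^{N-1}|\xi-\xi_j|
  \le\frac{R^{N-1/2}}{(N-1)!}\norm{f^{(N)}}_{L^2(J)}.
\]
Now integrate $|f|^2\le2|p|^2+2|h|^2$ over $J$.
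\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
$(c)\Leftrightarrow(d)$: Clearly (c) implies (d). Conversely, since $\pi_K(\delta x)\le\delta x$, condition (c) holds for every positive $\delta$ smaller than the lower limit in (d).

\medskip
$(a)\text{ or }(b)\Rightarrow(d)$: Fix a non-zero $g\in L^2(I)$. Under either hypothesis, \eqref{modulation} gives $c>0$ such that $\int_{L-y}|\hat g|^2\dif\xi\ge2c$ for all large $y$. Choose $R$ with $\int_{|\xi|>R}|\hat g|^2\dif\xi\le c$. Then $(L-y)\cap(-R,R)$ has measure at least $c'=c/\sup|\hat g|^2$ for all large $y$. Replacing $y$ by $y-R$, we see that the same holds for $(L-y)\cap(-2R,0)$. The left-hand side of \eqref{counting} is thus eventually at least $c'\e^{-2R}$, and (d) follows.

\medskip
$(d)\Rightarrow(a)\text{ and }(b)$: Choose $d>0$ and $x_0$ such that $\pi_K(x)\ge dx$ for $x\ge x_0$. Fix an integer $q\ge x_0$ so large that $N=\lfloor dq\rfloor-1$ satisfies
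\begin{equation}\label{choice}
  N\ge2\qquad\text{and}\qquad\frac{(T\log q)^N}{(N-1)!}\le\frac12 .
\end{equation}
This is possible because $N!\ge(N/\e)^N$ and $N/\log q\to\infty$ as $q\to\infty$.

Let $k\ge0$ be an integer and let $0\le\theta\le1$. Exactly $q^k$ of the integers $1,\dots,q^{k+1}$ lie outside $[q^k,q^{k+1})$. So the block $K_k=K\cap[q^k,q^{k+1})$ has at least $dq^{k+1}-q^k\ge Nq^k$ elements. List the first $Nq^k$ of them in increasing order, and sort them into $q^k$ groups according to their position in the list modulo $q^k$. Each group consists of $N$ integers with mutual distances at least $q^k$. As $n$ runs through a group, the points $\log(n+\theta)$ therefore lie in
\[
  J_k=[k\log q,(k+1)\log q]
\]
and have mutual distances at least $q^k/q^{k+1}=1/q$.

Apply Lemma \ref{lagrange} to each of these sets of points, with $R=\log q$ and $\eta=1/q$, and average over the $q^k$ groups. Using \eqref{choice}, and the bound $q^{-k}\le q/(n+\theta)$ for $n\in K_k$, we obtain for every smooth $f$ that
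\[
  \int_{J_k}|f|^2\dif\xi\le Cq\sum_{n\in K_k}\frac{|f(\log(n+\theta))|^2}{n+\theta}
  +\frac1{2T^{2N}}\int_{J_k}|f^{(N)}|^2\dif\xi .
\]
The constant $C$ depends on neither $k$ nor $\theta$. Given $g\in L^2(I)$, add these inequalities over all $k\ge0$, for both $f(\xi)=\hat g(\xi)$ and $f(\xi)=\hat g(-\xi)$. By Plancherel's theorem and \eqref{bernstein}, the result is
\begin{equation}\label{final}
  \norm g^2\le Cq\,S_\theta(g)+\tfrac12\norm g^2 .
\end{equation}
Hence $S_\theta(g)\ge\norm g^2/(2Cq)$ for all $\theta\in[0,1]$. In view of \eqref{forms}, setting $\theta=0$ gives (a), and integrating in $\theta$ gives (b).
\end{proof}

\section{The sets $K$ for which $\ZK$ is essentially a multiple of the identity}\label{sec identity}

The second characterisation involves the asymptotic density of $K$ in place of its lower density.

\begin{theorem}\label{identity}
Let $K\subset\N$ and $A\ge0$. In order that $\Psi_{K,I}=\ZK-A\,\mathrm{Id}$ be compact for every bounded symmetric interval $I$, it is necessary and sufficient that $\pi_K(x)/x\to A$ as $x\to\infty$.
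\end{theorem}

\begin{proof}
Suppose that every $\Psi_{K,I}$ is compact. Then \eqref{modulation} shows that
\begin{equation}\label{limit}
  \lim_{y\to\infty}\int_{L-y}|\hat g|^2\dif\xi=A\norm g^2
\end{equation}
for all compactly supported $g\in L^2(\R)$. These functions are dense, and each of the maps $g\mapsto\norm{\chi_{L-y}\hat g}$ is $1$-Lipschitz. So \eqref{limit} holds for all $g\in L^2(\R)$. Take the unit vector $g$ defined by
\[
  \hat g(\xi)=\e^{\xi/2}\chi_{(-\infty,0)}(\xi).
\]
By \eqref{counting}, the relation \eqref{limit} then says that $\e^{-y}\pi_K(\e^y)\to A$.

Conversely, suppose that the bounded function $r(\xi)=\e^{-\xi}\pi_K(\e^\xi)-A$ tends to zero as $\xi\to\infty$. Fix $I$ and write $\Psi=\Psi_{K,I}$. For $g\in L^2(I)$, put $D_g=H_g-H_g'$. By \eqref{bernstein} and the Cauchy--Schwarz inequality, $\int_0^\infty|D_g|\dif\xi\le(1+2T)\norm g^2$. Moreover,
\[
  \int_{\log n}^\infty D_g(\xi)\e^{-\xi}\dif\xi=\frac{H_g(\log n)}n,\qquad
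  \int_0^\infty D_g(\xi)\dif\xi=\norm g^2+H_g(0).
\]
Sum the first identity over $n\in K$, using Fubini's theorem, and subtract $A$ times the second. By \eqref{forms}, this gives
\begin{equation}\label{parts}
  \inner{\Psi g}{g}=AH_g(0)+\int_0^\infty D_g(\xi)r(\xi)\dif\xi .
\end{equation}

Let $u_j\to0$ weakly in $L^2(I)$, so that $M=\sup_j\norm{u_j}^2$ is finite. The functions $\hat u_j$ and $\hat u_j'$ are uniformly bounded and tend to zero pointwise, and hence the same is true of $H_{u_j}$ and $D_{u_j}$. For any $R>0$, dominated convergence on $[0,R]$ in \eqref{parts} gives
\[
  \limsup_{j\to\infty}|\inner{\Psi u_j}{u_j}|\le(1+2T)M\sup_{\xi>R}|r(\xi)|.
\]
Letting $R\to\infty$, we find that $\inner{\Psi u_j}{u_j}\to0$ for every weakly null sequence. As $\Psi$ is bounded and self-adjoint, the sequences $v_j^\pm=u_j\pm\Psi u_j$ are also weakly null, and
\[
  4\norm{\Psi u_j}^2=\inner{\Psi v_j^+}{v_j^+}-\inner{\Psi v_j^-}{v_j^-}\longrightarrow0 .
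\]
Thus $\Psi$ is compact.
\end{proof}

\section{Concluding remarks}\label{sec remarks}

Whether $\ZK$ is bounded below does not depend on $I$, but the size of the bound does. Inserting the value of $C$ in \eqref{final}, we get
\[
  \norm{\ZK g}\ge\frac{\norm g}{4N(q\log q)^{2N-1}},\qquad g\in L^2(I),
\]
with $q$ and $N$ as in \eqref{choice}, and likewise for $\WK$. This constant is computable from $T$, $d$ and $x_0$ alone. For $K=\N$, sharper estimates on long intervals are found in \cite{OS12}.

In Theorem \ref{identity}, on the other hand, compactness on one interval does not force $K$ to have a density. Given $T$, take $\omega>2T$ and set
\[
  G(x)=\frac12\int_1^x\big(1+\cos(\omega\log u)\big)\dif u .
\]
Let $K$ consist of the integers $n\ge2$ with $\lfloor G(n)\rfloor>\lfloor G(n-1)\rfloor$. Since $0\le G'\le1$, we have
\[
  \pi_K(x)=G(x)+O(1)=\frac x2\Big(1+\Re\frac{x^{\im\omega}}{1+\im\omega}\Big)+O(1),
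\]
so $\pi_K(x)/x$ has no limit. By partial summation,
\[
  \zeta_K(s)-\frac1{2(s-1)}-\frac1{4(s-1-\im\omega)}-\frac1{4(s-1+\im\omega)}
\]
continues analytically to $\sigma>0$. Since $|t-\tau|<2T<\omega$ in \eqref{def}, the poles at $1\pm\im\omega$ contribute bounded kernels, and $\ZK-\frac12\mathrm{Id}$ is compact.

\end{document}
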